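\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fe}{f^{\eps}}
\newcommand{\re}{r^{\eps}}
\newcommand{\li}[1]{\overline{#1}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\dv}{\mathrm{div}_x}

\begin{document}

\begin{center}
\textbf{DIFFUSION LIMIT FOR THE STOCHASTIC RADIATIVE TRANSFER EQUATION:\\
A PROOF WITH A SINGLE CORRECTOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
\footnotesize Debussche, De Moor and Vovelle showed that a radiative transfer equation with
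multiplicative Wiener noise is approximated by a stochastic Rosseland equation, with an error of
order $\eps$ in $L^1$. Their proof uses a Hilbert expansion of order $3$. We give a short proof in
which the expansion stops at order $1$. The remainder is measured with one fixed convex function,
and an elementary inequality shows that the relaxation absorbs all the singular terms. No
monotonicity of the opacity and no averaging lemma are needed.
\end{abstract}

\section{Introduction}

\noindent The subject of this paper is the behaviour, for small $\eps>0$, of the solution to
\begin{equation}\label{rt}
\begin{aligned}
&\dd\fe+\frac1\eps\,a(v)\cdot\nabla_x\fe\,\dd t
=\frac1{\eps^2}\,\sigma(\li{\fe})L\fe\,\dd t+\fe\circ Q\dd W_t,\\
&\fe(0)=\rin,\qquad t\in[0,T],\ x\in\T^N,\ v\in V.
\end{aligned}
\end{equation}
A bar denotes the mean value in the velocity variable, and $L$ relaxes a function to its mean:
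$$\li f=\int_V f\,\dd v,\qquad Lf=\li f-f.$$
The noise $Q\dd W_t$ is white in time and smooth in space. The expected limit is the stochastic
Rosseland equation
\begin{equation}\label{ross}
\dd\rho-\dv\big(\sigma(\rho)^{-1}\li K\,\nabla_x\rho\big)\,\dd t=\rho\circ Q\dd W_t,
\qquad\rho(0)=\rin,
\end{equation}
where $K:=a(v)\otimes a(v)$.\medskip

\noindent Without noise, \eqref{rt} models photons with mean free path $\eps$ travelling through a
medium of opacity $\sigma$. Bardos, Golse and Perthame \cite{BGP} justified the Rosseland
approximation by a Hilbert expansion, under monotonicity assumptions on $\sigma$ which make the
collision operator accretive in $L^1$. With Sentis \cite{BGPS}, they treated non-accretive models
by compactness. Rates of convergence for related deterministic models have also been obtained by
relative entropy methods, see \cite{LT,GHM}.\medskip

\noindent When the perturbation is a rapidly varying Markov process, convergence in law was proved
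by Debussche and Vovelle \cite{DV} for constant opacity, and by Debussche, De Moor and Vovelle
\cite{DDVmarkov} in the non-linear case. For equation \eqref{rt} itself, the latter authors proved
in \cite{DDV} the strong estimate
$$\sup_{t\in[0,T]}\E\|\fe_t-\rho_t\|_{L^1_{x,v}}\leq C\eps.$$
Their argument is the only one we know of. It relies on the accretivity of the collision operator
and on three correctors, the last of which solves an auxiliary stiff stochastic equation. The
solution $\fe$ is constructed there by stochastic compactness and an averaging lemma.\medskip

\noindent Here we prove the same estimate with the first corrector alone. We write
$\fe=\rho+\eps f_1+\eps\re$, apply It\^o's formula to $\varphi(\re)$, where $\varphi$ is a fixed
smooth convex function equal to $|z|$ for $|z|\geq1$, and conclude by Gronwall's lemma. The new
ingredient is Lemma \ref{key}. It keeps the dissipation produced by $L$ and uses it to control both
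the variation of the opacity and the source term that a second corrector would remove. The noise
then needs no correction at all. The monotonicity of $\sigma$ and the non-degeneracy of $a$,
both assumed in \cite{DDV}, play no role.\medskip

\noindent Several ideas are borrowed. The corrector $f_1$ is classical. It\^o's formula for a
smoothed $L^1$ norm, and the subtraction of $\varphi'(\li r)$ in Lemma \ref{key}, appear in
\cite{DDV}. Absorbing error terms into the dissipation is the principle of the relative entropy
method \cite{LT}. The observation that a Lipschitz coefficient varies little where a smoothed sign
function is not constant comes from the uniqueness theory of quasilinear equations
\cite{Artola,BGM}; see \cite{HZ} for the stochastic case. Finally, to keep the paper
self-contained, we solve \eqref{rt} path by path with the usual exponential change of unknown for
linear noise, as in \cite{BR}.\medskip

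\noindent Section \ref{sec:prelim} contains the hypotheses, Lemma \ref{key} and the statement of
the result, Theorem \ref{main}. Section \ref{sec:formal} explains informally why one corrector is
enough. The theorem is proved in Section \ref{sec:conv}.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{Notations and hypotheses}

\noindent The torus $\T^N$ and the velocity space $V$, a second copy of $\T^N$, carry their
normalized Lebesgue measures. We write $L^p_{x,v}$ for $L^p(\T^N\times V)$ and $\iint$ for the
integral over $\T^N\times V$. We denote by $X$ the Banach space of functions $h$ such that $h$ and
$\nabla_xh$ are continuous on $\T^N\times V$, with norm $\|h\|_\infty+\|\nabla_xh\|_\infty$.\medskip

\noindent The field $a:V\to\R^N$ is of class $C^1$, its mean $\li a$ is zero, and $\li K$ is
positive definite. The initial datum $\rin=\rin(x)$ is smooth and non-negative. The opacity
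$\sigma:\R\to\R$ satisfies
\begin{enumerate}
\item[(H1)] $0<\sigma_*\leq\sigma\leq\sigma^*$ for some constants $\sigma_*$, $\sigma^*$;
\item[(H2)] $\sigma\in C^3_b(\R)$. We set $\ell:=\|\sigma'\|_\infty$.
\end{enumerate}
These assumptions and \eqref{noise} below are all among those of \cite{DDV}. The letter $C$ stands
for constants which depend only on $N$, $T$, $a$, $\sigma$ and the noise.

\subsection{The random noise}

\noindent Let $(\beta_k)_{k\geq0}$ be independent real Brownian motions on a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. Let $(e_k)_{k\geq0}$ be
an orthonormal basis of $L^2(\T^N)$ and $W=\sum_ke_k\beta_k$. The operator $Q$ is self-adjoint on
$L^2(\T^N)$, and the functions $q_k:=Qe_k$ satisfy
\begin{equation}\label{noise}
\sum_{k}\|q_k\|^2_{W^{4,\infty}_x}<\infty.
\end{equation}
We set
$$B_t:=\sum_kq_k\,\beta_k(t),\qquad G:=\frac12\sum_kq_k^2 .$$
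The Stratonovich term $h\circ Q\dd W_t$ means $Gh\,\dd t+\sum_khq_k\,\dd\beta_k$. By \eqref{noise},
$G\in C^1(\T^N)$. Moreover, the Burkholder--Davis--Gundy inequality, applied at each $x$, shows that
the series $B$ converges in $L^p(\Omega;C([0,T];W^{3,p}_x))$ for every $p\geq2$. Taking $p>N$, we
see that $B$ has paths in $C([0,T];C^2(\T^N))$.\medskip

\noindent It\^o's formula will be used in the following form. Let $h$ be an adapted process with
paths in $C([0,T];X)$ such that, at each point $(x,v)$,
$$\dd h+\eps^{-1}a\cdot\nabla_xh\,\dd t=D\,\dd t+\sum_kZ_k\,\dd\beta_k,$$
where $D$, $Z_k$ are predictable and $|D|+\sum_kZ_k^2$ is a.s.\ bounded in $(t,x,v)$. Then, for
$\psi\in C^2(\R)$,
\begin{equation}\label{ito}
\dd\iint\psi(h)=\iint\Big(\psi'(h)D+\frac12\psi''(h)\sum_kZ_k^2\Big)\dd t
+\sum_k\Big(\iint\psi'(h)Z_k\Big)\dd\beta_k .
\end{equation}
Indeed, apply the real It\^o formula at each $(x,v)$ and integrate, using the stochastic Fubini
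theorem. The transport term $a\cdot\nabla_x\psi(h)$ has zero integral by periodicity.

\subsection{A property of the operator $\sigma(\li{\cdot})L(\cdot)$}

\noindent We fix once and for all the function
$$\varphi(z):=\frac{3+6z^2-z^4}{8}\quad\text{if }|z|\leq1,
\qquad\varphi(z):=|z|\quad\text{if }|z|\geq1.$$
It is of class $C^2$ and satisfies
\begin{equation}\label{phi}
|z|\leq\varphi(z)\leq1+|z|,\qquad|\varphi'|\leq1,\qquad
0\leq\varphi''\leq\tfrac32\,\mathbf 1_{[-1,1]}.
\end{equation}
The next lemma involves only the velocity variable.

\begin{lemma}\label{key}
Let $\eps>0$, $\rho\in\R$ and $r,g,S\in L^\infty(V)$, with $\li g=\li S=0$. Define
\begin{equation}\label{defA}
A:=\sigma(\rho+\eps\li r)\,Lr+\big[\sigma(\rho)-\sigma(\rho+\eps\li r)\big]\,g+\eps S .
\end{equation}
Then
\begin{equation}\label{keyineq}
\int_V\varphi'(r)A\,\dd v\leq\frac{3\eps^2}{4\sigma_*}\int_VM^2\,\dd v,
\qquad\text{where}\quad M:=\ell|g|+\frac{\sigma^*\ell}{2\sigma_*}\,g^2+|S|.
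\end{equation}
\end{lemma}

\begin{proof}
Set $\theta:=\varphi'(r)-\varphi'(\li r)$ and $y:=|r-\li r|$. Since $\li A=0$, the left-hand side
of \eqref{keyineq} equals $\int_V\theta A\,\dd v$. We bound $\theta A$ pointwise, and we may assume
that $\theta\neq0$. By \eqref{phi},
$$\theta\,Lr=-|\theta|\,y,\qquad|\theta|\leq\tfrac32\,y,\qquad|\li r|\leq1+y.$$
The last inequality holds because $\varphi'$ is constant on each side of $[-1,1]$, so that the
segment joining $r$ to $\li r$ must meet this interval. With (H1) and (H2), it gives
$$|\sigma(\rho)-\sigma(\rho+\eps\li r)|\leq\min\big(\sigma^*,\,\ell\eps+\ell\eps y\big)
\leq\ell\eps+\sqrt{\sigma^*\ell\eps y}.$$
By Young's inequality,
$|g|\sqrt{\sigma^*\ell\eps y}\leq\frac{\sigma_*}2y+\eps\frac{\sigma^*\ell}{2\sigma_*}g^2$. Hence
$$\theta A\leq|\theta|\Big(\eps M-\frac{\sigma_*}2y\Big)
\leq\frac32\,y\Big(\eps M-\frac{\sigma_*}2y\Big)^{\!+}\leq\frac{3\eps^2M^2}{4\sigma_*},$$
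where the last step is a maximization over $y\geq0$.
\end{proof}

\subsection{Main result}\label{sec:main}

\noindent The notions of solution are those of \cite{DDV}. A \emph{solution of \eqref{rt}} is a
predictable process $\fe\in L^2(\Omega;L^2(0,T;L^2_{x,v}))$, with
$\nabla_x\fe\in L^2(0,t;L^2_{x,v})$ a.s.\ for every $t<T$, which satisfies the integrated It\^o
form of \eqref{rt} a.s.\ for all $t\in[0,T]$, as an identity between distributions in $(x,v)$.
A \emph{solution of \eqref{ross}} is an adapted process $\rho$ with paths in
$C([0,T];C^3(\T^N))$ which satisfies the integrated It\^o form of \eqref{ross}, and for which
\begin{equation}\label{Lambda}
\Lambda:=1+\sup_{t\in[0,T]}\|\rho_t\|_{C^3(\T^N)}
\end{equation}
has finite moments of all orders.

\begin{theorem}\label{main}
Let $\fe$ be the solution of \eqref{rt} and let $\rho$ be a solution of \eqref{ross}. Then, for
every $\eps>0$,
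\begin{equation}\label{mainest}
\sup_{t\in[0,T]}\E\|\fe_t-\rho_t\|_{L^1_{x,v}}\leq C\,\E[\Lambda^4]\,\eps .
\end{equation}
\end{theorem}

\noindent Since $\Lambda$ does not depend on $\eps$, this contains the main theorem of \cite{DDV}.

\section{Formal Hilbert expansion}\label{sec:formal}

\noindent This section is only motivation. Insert $\fe=\rho+\eps f_1+\dots$ in \eqref{rt}, with
$\rho$ independent of $v$ and $\li{f_1}=0$. The terms of order $\eps^{-1}$ give
$f_1=-\sigma(\rho)^{-1}a\cdot\nabla_x\rho$, and the mean in $v$ of the terms of order $1$ gives
\eqref{ross}. Up to a drift of size $\eps$, the function $\rho+\eps f_1$ then solves \eqref{rt}
with two defects: a drift of size $1$ whose mean in $v$ is zero, and a noise of size $\eps$.\medskip

\noindent Suppose that the error is measured with an absolute value smoothed at scale $\delta$. The
smoothing costs $\delta$, and a noise defect of size $\eta$ costs $\eta^2/\delta$. In \cite{DDV},
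the relaxation term is bounded by $C\delta/\eps^2$. This forces $\delta=\eps^3$, hence
$\eta=O(\eps^2)$, and both defects have to be removed by further correctors. Lemma \ref{key} shows
that already for $\delta=\eps$ the relaxation term and the drift defect together cost only $O(\eps)$.
For this value of $\delta$, a noise defect of size $\eps$ is harmless. Smoothing at scale $\eps$
amounts to dividing the error by $\eps$ and using the fixed function $\varphi$.

\section{Convergence of $\fe$}\label{sec:conv}

\noindent The first two subsections concern the existence of $\fe$ and $\rho$. The estimate
\eqref{mainest} is proved in the last three.

\subsection{Resolution of the kinetic problem}

\begin{proposition}\label{kinetic}
For each $\eps>0$, equation \eqref{rt} has a unique solution. It is non-negative, has paths in
$C([0,T];X)$, satisfies \eqref{rt} at each point $(x,v)$, and
\begin{equation}\label{L2}
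\E\|\fe_t\|^2_{L^2_{x,v}}\leq e^{4\|G\|_\infty t}\,\|\rin\|^2_{L^2_x},\qquad t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Since $\dd e^B=e^B(G\,\dd t+\dd B)$, the product rule shows that the change of unknown $\fe=e^Bu$
turns \eqref{rt} into the random equation
\begin{equation}\label{random}
\partial_tu+\frac1\eps\,a\cdot\nabla_xu=F(t,u):=\frac1{\eps^2}\,\sigma(e^{B_t}\li u)Lu
-\frac1\eps\,(a\cdot\nabla_xB_t)\,u,\qquad u(0)=\rin,
\end{equation}
and conversely. We fix a path of $B$ and write $c$ for constants depending on this path and on
$\eps$.

\emph{Existence.} Free transport, $h\mapsto h(x-ta(v)/\eps,v)$, is a strongly continuous group of
isometries of $X$. The map $F:[0,T]\times X\to X$ is continuous, and Lipschitz in $u$ on bounded
sets. Picard's iteration in Duhamel's formula thus gives a unique local solution in $X$. It is
global, by Gronwall's lemma used successively with the two bounds
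$$\|F(t,u)\|_\infty\leq c\,\|u\|_\infty,\qquad
\|F(t,u)\|_X\leq c\,(1+\|u\|_\infty)\|u\|_X .$$
It is a classical solution of \eqref{random}, and it is adapted because $u(t)$ depends continuously
on $(B_s)_{s\leq t}$. Along a characteristic, $\dot u=mu+\eps^{-2}\sigma(e^B\li u)\li u$ with $m$
bounded. Therefore $\|u^-(t)\|_\infty\leq c\int_0^t\|u^-(s)\|_\infty\dd s$, and $u\geq0$.

\emph{Bound \eqref{L2}.} Apply \eqref{ito} to $\fe=e^Bu$ with $\psi(z)=z^2$. Since
$\int_V\fe L\fe\,\dd v=-\int_V(L\fe)^2\dd v\leq0$, the process
$e^{-4\|G\|_\infty t}\|\fe_t\|^2_{L^2_{x,v}}$ is a non-negative local supermartingale. This gives
\eqref{L2}, so that $\fe$ is a solution in the sense of Section \ref{sec:main}.

\emph{Uniqueness.} If $e^B\tilde u$ is another solution, the product rule, applied for almost every
$(x,v)$, shows that $\tilde u$ solves \eqref{random} in $L^2_{x,v}$ on $[0,T)$. We have
$$\|F(t,u)-F(t,\tilde u)\|_{L^2_{x,v}}\leq c\,(1+\|u\|_\infty)\|u-\tilde u\|_{L^2_{x,v}},$$
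and $u$ is bounded. The $L^2$ energy estimate and Gronwall's lemma give $\tilde u=u$ on $[0,T)$.
The two solutions also agree at time $T$, since both are continuous in time as distributions.
\end{proof}

\subsection{The limiting equation}

\noindent The regularity of $\rho$ is part of the statement of Theorem \ref{main}, here as in
\cite{DDV}, and both papers rely on the same reference for the existence of such a $\rho$. Namely,
the regularity theorem of Debussche, De Moor and Hofmanov\'a \cite[Theorem 2.7 with $k=3$]{DDH},
in the periodic setting of Remark 2.8 there, provides a solution of \eqref{ross} in
$L^p(\Omega;C([0,T];C^3(\T^N)))$ for all $p<\infty$. It applies because $\sigma^{-1}\li K$ is
uniformly elliptic and of class $C^3_b$, $\rin$ is smooth and \eqref{noise} holds. This result
concerns the parabolic equation only. Below we use nothing about $\rho$ except equation
\eqref{ross} and the finiteness of $\E[\Lambda^4]$.

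\subsection{Definition of the corrector}

\noindent Let $\Phi(z):=\int_0^z\sigma(s)^{-1}\dd s$ and $w:=\Phi(\rho)$, so that the diffusion
term in \eqref{ross} is $\dv(\li K\nabla_xw)$. We define
\begin{equation}\label{deff1}
f_1:=-a\cdot\nabla_xw,\qquad S:=\dv\big((K-\li K)\nabla_xw\big).
\end{equation}
Then $\li{f_1}=\li S=0$, and
\begin{equation}\label{identities}
-a\cdot\nabla_x\rho=\sigma(\rho)f_1,\qquad-a\cdot\nabla_xf_1-\dv(\li K\nabla_xw)=S.
\end{equation}

\begin{proposition}\label{corrector}
At each point $(x,v)$ we have $\dd f_1=b\,\dd t+\sum_kh_k\,\dd\beta_k$, for some predictable
processes $b$ and $h_k$. Moreover, uniformly in $(t,x,v)$,
\begin{equation}\label{bounds}
|f_1|\leq C\Lambda,\qquad|S|\leq C\Lambda^2,\qquad|b|\leq C\Lambda^3,\qquad
\sum_kh_k^2\leq C\Lambda^4.
\end{equation}
\end{proposition}

\begin{proof}
It\^o's formula at a fixed $x$ gives $\dd w=\alpha\,\dd t+\sum_k\gamma_k\,\dd\beta_k$, with
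$$\alpha=\Phi'(\rho)\big[\dv(\li K\nabla_xw)+G\rho\big]+\Phi''(\rho)\,G\rho^2,\qquad
\gamma_k=\Phi'(\rho)\,\rho\,q_k .$$
By (H1) and (H2), the functions $\Phi'$, $\Phi''$ and $\Phi'''$ are bounded. The chain rule then
yields the first two bounds in \eqref{bounds}, and shows that $\alpha$ and $\gamma_k$ are $C^1$ in
$x$, with
$$|\nabla_x\alpha|\leq C\Lambda^3,\qquad|\nabla_x\gamma_k|\leq C\Lambda^2\|q_k\|_{W^{1,\infty}_x}.$$
By \eqref{noise} and dominated convergence for the difference quotients, the equation for $w$ can
be differentiated in $x$. The result follows with $b=-a\cdot\nabla_x\alpha$ and
$h_k=-a\cdot\nabla_x\gamma_k$.
\end{proof}

\subsection{Equation satisfied by the remainder}

\noindent We define $\re$ by
$$\fe=\rho+\eps f_1+\eps\re .$$
It has paths in $C([0,T];X)$, and $\re_0=-f_1(0)$. We have $\li{\fe}=\rho+\eps\li{\re}$ and
$L\fe=\eps(L\re-f_1)$. With \eqref{identities}, it follows that
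\begin{align*}
&-\frac1\eps\,a\cdot\nabla_x\fe+\frac1{\eps^2}\,\sigma(\li{\fe})L\fe-\dv(\li K\nabla_xw)\\
&\qquad=-a\cdot\nabla_x\re+\frac1\eps\,\sigma(\rho)f_1+S
+\frac1\eps\,\sigma(\rho+\eps\li{\re})(L\re-f_1)
=-a\cdot\nabla_x\re+\frac1\eps\,A^\eps,
\end{align*}
where $A^\eps$ is the quantity \eqref{defA} with $r=\re$, $g=f_1$ and $S$ given by \eqref{deff1}.
We subtract \eqref{ross} from \eqref{rt}, divide by $\eps$ and subtract $\dd f_1$. This gives
\begin{equation}\label{remainder}
\dd\re+\frac1\eps\,a\cdot\nabla_x\re\,\dd t=\Big(\frac1{\eps^2}A^\eps+G\re+R\Big)\dd t
+\sum_k(q_k\re+H_k)\,\dd\beta_k,
\end{equation}
with $R:=Gf_1-b$ and $H_k:=q_kf_1-h_k$. By \eqref{bounds},
\begin{equation}\label{RH}
|R|+\sum_kH_k^2\leq C\Lambda^4 .
\end{equation}

\subsection{Estimate of the remainder}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y(t):=\E\iint\varphi(\re_t)$. For each fixed $\eps$, \eqref{L2} and \eqref{bounds} show that
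$\E\|\re_t\|^2_{L^2_{x,v}}$ is bounded on $[0,T]$, and hence so is $Y$. We apply \eqref{ito} to
\eqref{remainder} with $\psi=\varphi$. Since $|\varphi'|\leq1$, the stochastic integral is a square
integrable martingale. Thus
$$Y(t)=Y(0)+\E\int_0^t\!\!\iint\Big[\frac1{\eps^2}\varphi'(\re)A^\eps+\varphi'(\re)(G\re+R)
+\frac12\varphi''(\re)\sum_k(q_k\re+H_k)^2\Big]\dd s .$$
For the first term, we use Lemma \ref{key} at each $(\omega,s,x)$. As $M\leq C\Lambda^2$ by
\eqref{bounds}, we obtain
$$\frac1{\eps^2}\int_V\varphi'(\re)A^\eps\,\dd v\leq C\Lambda^4 .$$
For the second term, \eqref{phi} and \eqref{RH} give
$$\varphi'(\re)(G\re+R)\leq\|G\|_\infty\,\varphi(\re)+C\Lambda^4 .$$
The third term vanishes unless $|\re|\leq1$, so that
$$\frac12\varphi''(\re)\sum_k(q_k\re+H_k)^2\leq3G+\frac32\sum_kH_k^2\leq C\Lambda^4 .$$
Finally, $Y(0)\leq1+\E\|f_1(0)\|_\infty\leq C\,\E[\Lambda^4]$. Altogether,
$$Y(t)\leq C\,\E[\Lambda^4]+\|G\|_\infty\int_0^tY(s)\,\dd s,$$
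and Gronwall's lemma yields $Y\leq C\,\E[\Lambda^4]$ on $[0,T]$. Since $|z|\leq\varphi(z)$, we
conclude that
\[
\E\|\fe_t-\rho_t\|_{L^1_{x,v}}\leq\eps\,\E\|f_1(t)\|_{L^1_{x,v}}+\eps\,Y(t)
\leq C\,\E[\Lambda^4]\,\eps,\qquad t\in[0,T].\qedhere
\]
\end{proof}

\end{document}
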